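# Optimal bounds on the rise of the photon to pseudoscalar meson transition form factors

Claude

*Autonomous unpublished manuscript*

**Abstract.** It is determined how fast the scaled $\pi\gamma$ and flavor-octet transition form factors can rise in collinear factorization if the distribution amplitude is non-negative and otherwise arbitrary. At leading order the exact range of the form factor at one virtuality is obtained from its value at a lower one. At next-to-leading order the largest slope compatible with a given value is found. The same distribution amplitudes remain extremal at every fixed order for sufficiently small coupling. The slope of the BaBar parameterization at $10\,\mathrm{GeV}^2$ exceeds the next-to-leading-order bound by a factor of six. Lower limits on the required power corrections follow.

## 1 Introduction

In the BaBar data [1] the scaled form factor $Q^2F_{\pi\gamma}$ keeps growing up to about $35\,\mathrm{GeV}^2$ and passes well beyond its asymptotic value $\sqrt2 f_\pi$. The Belle data [2] grow more slowly. At leading twist one has [3]

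$$
R(Q^2)\equiv\frac{Q^2F_{\pi\gamma}}{\sqrt2 f_\pi}=\frac16\int_0^1dx\,\Phi(x,\mu)\,T(x,Q^2/\mu^2),\qquad T=\frac1{x\bar x}+O(\alpha_s),
\tag{1}
$$

with $\bar x=1-x$. The distribution amplitude is symmetric and has the expansion

$$
\Phi(x,\mu)=6x\bar x\sum_{n=0,2,\dots}a_n(\mu)\,C_n^{3/2}(\xi),\qquad \xi=2x-1,\quad a_0=1 .
\tag{2}
$$

The octet form factor, divided by its own asymptotic value, obeys the same formulas. Since only the lowest $a_n$ are known, any conclusion about (1) has to cope with infinitely many free parameters.

Kroll [4] concluded from fits that (1) cannot reproduce the BaBar shape unless large negative Gegenbauer coefficients are admitted. He described the data in $\mathbf k_\perp$-factorization with a small transverse size parameter. Light-cone sum rule studies also have difficulty with the rise [5], and Raya et al. [6] argued that the asymptotic value can be exceeded only marginally. The coefficient function is now known to two [7, 8] and three loops [9, 10]. Ref. [9] finds that neither of two lattice distribution amplitudes gives the BaBar rise. These calculations all use particular distribution amplitudes. The general unitarity bound of Terazawa and West lies an order of magnitude above the data [11].

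Here the extremal problem is solved for all distribution amplitudes with $\Phi\ge0$. Positivity is an assumption and does not follow from QCD, but it will be shown that some assumption is unavoidable. A special role is played by the two-point amplitudes

$$
\Phi_{x_0}(x)=\tfrac12\big[\delta(x-x_0)+\delta(x-\bar x_0)\big].
\tag{3}
$$

They are limits of smooth ones, so a bound which they saturate cannot be improved within this class.

## 2 The transition form factors at leading order

Let $a_s=\alpha_s/4\pi$, $R_i=R(Q_i^2)$ with $Q_1<Q_2$, and $t=\int_{Q_1^2}^{Q_2^2}a_s\,d\ln\mu^2$. At leading order (LO),

$$
R_2=\sum_n a_n(Q_1)E_n,\qquad E_n=e^{-tg_n},\qquad
g_n=C_F\Big[4\psi(n+2)-4\psi(2)+\frac{n(n+3)}{(n+1)(n+2)}\Big].
\tag{4}
$$

With $u=\xi^2$ and the Legendre polynomials $P_n$, define

$$
G_t(u)=1-\sum_{n=2,4,\dots}(E_{n-2}-E_n)\,P_n(\xi).
\tag{5}
$$

The weights are positive and add up to 1. Hence $G_t$ is continuous on $[0,1]$ and $G_t(1)=0$.

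**Result 1.** *If $\Phi(x,Q_1)\ge0$ and $R_1$ is finite, then*

$$
\frac23\,G_t(0)\;\le\;R_2\;\le\;R_1\,G_t\Big(1-\frac{2}{3R_1}\Big).
\tag{6}
$$

*Both bounds are optimal.*

The derivation starts from the positive measure $d\nu=\frac23\Phi(x,Q_1)\,dx/(1-u)$, for which

$$
\int d\nu=R_1,\qquad \int(1-u)\,d\nu=\frac23 .
\tag{7}
$$

The identity $(1-\xi^2)C_n^{3/2}=\frac{(n+1)(n+2)}{2n+3}(P_n-P_{n+2})$ gives $a_n(Q_1)=\int(P_n-P_{n+2})\,d\nu$. By partial summation, $\sum_nE_n(P_n-P_{n+2})$ converges uniformly to $G_t$. Therefore

$$
R_2=\int G_t\,d\nu .
\tag{8}
$$

The function $G_t$ is the evolved flat distribution amplitude, which has been studied for other purposes in [12]. The property needed here is

$$
G_t(u)=c_0-\sum_{j\ge1}c_ju^j\quad\text{with all }c_j\ge0\qquad(0\le u<1).
\tag{9}
$$

To prove (9), consider the polynomials in $u$ that vanish at $u=1$. A basis is $\varphi_n=P_n-P_{n+2}$, and evolution acts as $U_t\varphi_n=E_n\varphi_n$. The $\varphi_n$ are also eigenfunctions of

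$$
D=(1-\xi^2)\,\partial_\xi^2+2,\qquad D\varphi_n=-z_n\varphi_n,\qquad z_n=n(n+3).
$$

This is the familiar statement that the evolution kernel is a function of the conformal Casimir operator [13]. On monomials,

$$
Du^j=2j(2j-1)\,u^{j-1}-\big[2j(2j-1)-2\big]u^j .
$$

Under $e^{\tau D}$ the coefficients of $u^j$ with $j\ge1$ thus obey a closed linear system with non-negative off-diagonal entries. If they are all non-positive at $\tau=0$, they remain so for $\tau>0$.

Next write $g_n=g(z_n)$, where

$$
g(z)=C_F\Big[4\sum_{k\ge2}\frac{n(z)}{k\,(k+n(z))}+\frac z{z+2}\Big],\qquad n(z)=\sqrt{z+\tfrac94}-\tfrac32 .
$$

The maps $n(z)$ and $z/(z+c)$ with $c>0$ are Bernstein functions, i.e. they are non-negative with a completely monotone derivative. Positive sums and compositions of Bernstein functions are again of this type, so $g$ is one, and $g(0)=0$. For such a function there is a probability measure $\eta_t$ on $[0,\infty)$ with $e^{-tg(z)}=\int e^{-\tau z}\eta_t(d\tau)$ [14]. Consequently

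$$
U_t=\int\eta_t(d\tau)\,e^{\tau D},
$$

and $U_t$ preserves the sign condition as well. In particular $U_t(1-u^m)$ has the form (9).

It remains to let $m\to\infty$. In the expansion $u^m=\sum q_nP_n$ the coefficients are non-negative, add up to 1, and tend to zero at fixed $n$. With $d_n=1-q_0-q_2-\dots-q_n$ one has $1-u^m=\sum d_n\varphi_n$, and hence

$$
U_t(1-u^m)=d_0-\sum_{n\ge2}(d_{n-2}E_{n-2}-d_nE_n)\,P_n .
$$

These weights are non-negative and tend termwise to those of (5). Their sum $d_0$ tends to 1. They therefore converge in $\ell^1$, and $U_t(1-u^m)\to G_t$ uniformly on $[0,1]$. The Taylor coefficients of $U_t(1-u^m)$ have bounded absolute sum, so the limit inherits the form (9).

By (9), $G_t$ is concave. Jensen's inequality applied to (8) and (7) gives the upper bound in (6), with equality for (3) at $x_0\bar x_0=1/(6R_1)$. Concavity and $G_t(1)=0$ imply $G_t(u)\ge(1-u)G_t(0)$, which gives the lower bound. It is approached if $\Phi$ is concentrated at $x=1/2$, apart from a vanishing weight near the end points that supplies the rest of $R_1$. This establishes Result 1.

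Lattice information can be included without loss of optimality. Suppose $\omega=\langle\xi^2\rangle=\frac15+\frac{12}{35}a_2(Q_1)$ is also given. Then $m_1=\int u\,d\nu=R_1-\frac23$ and $m_2=\int u^2d\nu=m_1-\frac23\omega$ are known, and

$$
\frac23\,\frac{G_t(\omega)}{1-\omega}\;\le\;R_2\;\le\;\Big(R_1-\frac{m_1^2}{m_2}\Big)G_t(0)+\frac{m_1^2}{m_2}\,G_t\Big(\frac{m_2}{m_1}\Big).
\tag{10}
$$

This follows by the classical interpolation argument of moment theory [15]. Let $q$ be the quadratic that agrees with $G_t$ at $u=0$ and is tangent to it at $u_1=m_2/m_1$. Then $G_t-q=\frac16G_t'''(u')\,u(u-u_1)^2$ for some intermediate point $u'$, and this is non-positive by (9). Integration with $d\nu$ gives the upper bound, which is attained by a measure supported at $0$ and $u_1$. The lower bound follows in the same way from the node $u=1$ and the double node $u=\omega$.

There is also a local form of (6). The one-loop logarithm in $T$, quoted in (13) below, gives $\dot R\equiv dR/d\ln Q^2=a_sC_F\int\kappa\,d\nu$ with

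$$
\kappa(x)=3+2\bar x\ln x+2x\ln\bar x=3-2\ln2-\sum_{j\ge1}\Big(\frac1j+\frac2{2j-1}\Big)u^j .
$$

This function is concave in $u$. Hence

$$
\dot R\le a_sC_F\,R\,\kappa(x_0),\qquad x_0\bar x_0=\frac1{6R}.
\tag{11}
$$

The right-hand side changes sign at $x_0=0.1704$, that is at $R=1.179$. LO evolution preserves positivity [16], so (11) holds for all $Q\ge Q_1$. *At LO the scaled form factor must therefore fall wherever it exceeds 1.18 times its asymptotic value.*

Without a condition on $\Phi$ no bound of this kind exists. Since $g_n$ grows like $\ln n$, the sum $\sum_{n>N}1/g_n$ diverges for every $N$. By Müntz's theorem [17] the functions $e^{-tg_n}$ with $n>N$ span a dense subspace of the continuous functions on any finite $t$-interval. Sign-changing distribution amplitudes can thus approximate any measured curve, even with $a_2,\dots,a_N$ prescribed.

## 3 The transition form factors beyond leading order

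Differentiating (1) at fixed $\mu$ and then putting $\mu=Q$ gives

$$
R=\tfrac16\langle T_0+a_sT_1+\dots\rangle,\qquad
\dot R=\tfrac{a_s}6\langle K_0+a_sK_1+\dots\rangle .
\tag{12}
$$

The brackets denote the average with the $\overline{\rm MS}$ amplitude $\Phi(x,Q)$. The kernel $K_k$ is the coefficient of $\ln(Q^2/\mu^2)$ at $k+1$ loops. Next-to-leading order (NLO) means keeping the terms displayed. One has $T_0=1/(x\bar x)$ and [18]

$$
T_1=C_F\frac{\ln^2x-\ln\bar x-9}{x}+(x\leftrightarrow\bar x),\qquad
K_0=C_F\frac{3+2\ln x}{x}+(x\leftrightarrow\bar x).
\tag{13}
$$

The kernel $K_1$ is read off from Eqs. (S3)–(S6) of [8]. The harmonic polylogarithms there are converted with $H_{1,0}=\mathrm{Li}_2(\bar x)-\zeta_2$, $H_{2,0}=\ln x\,\mathrm{Li}_2(x)-2\mathrm{Li}_3(x)$ and $H_{1,1,0}=\zeta_3+\zeta_2\ln\bar x-\mathrm{Li}_3(\bar x)$. For four flavors one finds $K_1=\frac49[k(x)/x+k(\bar x)/\bar x]$ with

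$$
\begin{aligned}
k(x)={}&\tfrac{289}2+8\zeta_2-12\zeta_3+\big(\tfrac{106}3-36\zeta_2\big)\ln x-13\ln^2x+8\ln^3x-97\ln\bar x+4\ln^2\bar x\\
&+18\,\mathrm{Li}_2(\bar x)+16\,\mathrm{Li}_3(\bar x)+12\,\mathrm{Li}_3(x)-4\ln x\,\mathrm{Li}_2(x).
\end{aligned}
\tag{14}
$$

As a check, $\int_0^1 dx\,x\bar xK_1=56.8$ agrees with Eq. (20) of [7]. Values of the kernels are listed in Table 1.

| $x_0$ | $T_0$ | $T_1$ | $K_0$ | $K_1$ | $R$ | $\dot R_{\max}$ |
|---|---|---|---|---|---|---|
| 0.25 | 5.333 | −49.60 | 5.523 | 529.3 | | |
| 0.20 | 6.250 | −53.48 | 2.797 | 572.3 | 0.864 | 0.047 |
| 0.17 | 7.087 | −56.06 | −0.045 | 599.0 | 0.995 | 0.039 |
| 0.15 | 7.843 | −57.66 | −2.864 | 613.3 | 1.116 | 0.031 |
| 0.125 | 9.143 | −58.97 | −8.197 | 616.9 | 1.328 | 0.014 |
| 0.10 | 11.111 | −57.81 | −17.270 | 575.3 | 1.660 | −0.019 |
| 0.05 | 21.053 | −7.74 | −75.71 | −366.7 | | |

*Table 1: The kernels (13), (14), and the optimal NLO bound on the slope for $\alpha_s=0.25$.*

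**Result 2.** *Let $\alpha_s(Q)\le0.35$ and $0.10\le x_0\le0.20$. Among all $\Phi(x,Q)\ge0$ that give the same NLO value of $R$ as $\Phi_{x_0}$, the largest NLO slope $\dot R$ is that of $\Phi_{x_0}$.*

For the proof, introduce a multiplier $0\le\lambda\le20$ and the function

$$
W=K_0+a_sK_1+\lambda\,(T_0+a_sT_1).
$$

For $\Phi\ge0$, Eq. (12) implies

$$
\frac{\dot R}{a_s}+\lambda R=\frac16\langle W\rangle\le\frac16\max_xW .
\tag{15}
$$

It suffices to show that each $x_0$ in the stated range maximizes $W$ for some $\lambda$.

The function $Y=x\bar xW$ is symmetric under $x\leftrightarrow\bar x$. As a function of $y=x\bar x$ it is therefore analytic in the plane cut along $y\le0$. It grows at most logarithmically for $y\to0$, and like $|y|^{1/2}$ times logarithms for $y\to\infty$. Cauchy's formula gives

$$
Y''(y)=-\frac2\pi\int_0^\infty d\sigma\,\frac{\mathrm{Im}\,Y(-\sigma+i0)}{(\sigma+y)^3}.
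\tag{16}
$$

The upper edge of the cut corresponds to $x=-s+i0$ with $\sigma=s(1+s)$. Put $\ell=\ln s$ and $m=\ln(1+s)$. There $\ln x=\ell+i\pi$, $\mathrm{Im}\,\mathrm{Li}_2(\bar x)=-\pi m$ and $\mathrm{Im}\,\mathrm{Li}_3(\bar x)=-\pi m^2/2$. From (13) and (14),

$$
\frac{\mathrm{Im}\,Y}{\pi(1+s)}=\frac83+\frac{4a_s}9\Big[A+6\lambda\ell+\frac s{1+s}\,\big(3\lambda+97-8\ell+2m^2\big)\Big],
\tag{17}
$$

$$
A=\tfrac{106}3-84\zeta_2-26\ell+24\ell^2-18m-8m^2-4\,\mathrm{Li}_2(-s).
$$

The last term in the square bracket is positive because $\ell<m$. The term $-4\,\mathrm{Li}_2(-s)$ is positive too. For $\ell\ge0$, the inequality $m\le\ell+\ln2$ gives

$$
A+6\lambda\ell\ge-119.2-55.1\,\ell+16\,\ell^2>-167 .
$$

For $\ell\le0$, the inequalities $m\le\ln2$ and $|6\lambda-26|\le94$ give

$$
A+6\lambda\ell\ge-119.2-94|\ell|+24\,\ell^2>-212 .
$$

Thus (17) is positive for $a_s<6/212$, which includes $\alpha_s\le0.35$.

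It follows that $Y''<0$. Since $d^2W/dT_0^2=y^3Y''$, the function $W$ is strictly concave in $T_0$. It tends to $-\infty$ for $x\to0$, so it has a unique maximum on $0<x\le1/2$, whose position depends continuously on $\lambda$. Table 1 shows that $W(0.25)>W(0.20)$ for $\lambda=0$ and $W(0.05)>W(0.10)$ for $\lambda=20$. The maximum therefore passes through the whole interval $[0.10,0.20]$ as $\lambda$ varies. This proves Result 2.

A convenient linear bound is obtained for $\lambda=3.2$. At $\alpha_s=0.25$ the values of $W$ at $x=0.20,\ 0.17,\ 0.15$ are $30.78,\ 30.98,\ 30.76$. A concave function lies below its extended secants, so $W<31.25$ everywhere. At $\alpha_s=0$ the points $x=0.25,\ 0.20,\ 0.17$ give $W<23.1$ in the same way. Since $W$ is linear in $a_s$, Eq. (15) yields

$$
\dot R\le3.2\,\frac{\alpha_s}{4\pi}\,(1.63-R)\qquad\text{for all }\alpha_s\le0.25 .
\tag{18}
$$

If $\Phi$ has a negative part $\Phi_-\ge 0$, the right-hand side of (15) acquires the term $\frac16\int dx\,\Phi_-(\max W-W)$. A violation of the bound thus sets a lower limit on this weighted negative part.

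**Result 3.** *Truncate (12) after $T_N$ and $K_N$, for any $N$, and let $I\subset(0,1/2)$ be a compact interval. For sufficiently small $\alpha_s$, each $\Phi_{x_0}$ with $x_0\in I$ has the largest $\dot R$ among all $\Phi\ge0$ with the same $R$.*

The kernels are symmetric and smooth for $0<x<1$. The only further input is the exponentiation of their leading end-point logarithms, derived by Schoenleber [19] and confirmed through three loops in [9]:

$$
xT\simeq\exp\big\{a_sC_F\big[\ln^2(xQ^2/\mu^2)-\ln^2(Q^2/\mu^2)\big]\big\}.
$$

For $x\to0$ this gives

$$
xT_k\simeq\frac{(C_F\ln^2x)^k}{k!},\qquad xK_k\simeq2C_F\ln x\,\frac{(C_F\ln^2x)^k}{k!}.
\tag{19}
$$

The function $K_0$ is strictly concave and decreasing in $T_0$. One can therefore choose $0<\lambda_1<\lambda_2$ such that the maxima of $K_0+\lambda_iT_0$ lie on opposite sides of $I$. By (19) there is an $x_1$, smaller than both positions, such that $K_k+\lambda T_k<0$ for all $x<x_1$, $k\le N$ and $\lambda\in[\lambda_1,\lambda_2]$.

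Now let $W=\sum_{k\le N}a_s^k(K_k+\lambda T_k)$. It is negative for $x<x_1$ and, for small $a_s$, positive at $x=1/2$. Its maximum thus lies in $[x_1,1/2]$. On this compact interval the second derivative of the LO term with respect to $T_0$ is bounded above by a negative constant. For small $a_s$ the same is true of $W$. The maximum is then unique, continuous in $\lambda$ and close to its LO position, so it passes through all of $I$. The inequality (15) completes the proof.

## 4 Comparison with experiment

Both collaborations have fitted their data with $Q^2F_{\pi\gamma}=A_0\,(Q^2/10\,\mathrm{GeV}^2)^\beta$. These parameterizations are taken at face value here, with $f_\pi=131$ MeV, and no new fit is performed. For $Q^2\ge10\,\mathrm{GeV}^2$ one has $\alpha_s\le0.25$, so (18) applies. Table 2 shows the comparison.

| | $A_0$ [GeV] | $\beta$ | $R$ | $\dot R$ | bound (18) |
|---|---|---|---|---|---|
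| BaBar [1] | $0.182\pm0.002$ | $0.25\pm0.02$ | 0.98 | $0.25\pm0.02$ | 0.041 |
| Belle [2] | $0.169\pm0.006$ | $0.18\pm0.05$ | 0.91 | $0.16\pm0.05$ | 0.046 |

*Table 2: Value and slope at $Q^2=10\,\mathrm{GeV}^2$.*

The BaBar slope is six times the bound. The Belle slope exceeds it by about 2.5 standard deviations.

If $\Phi\ge0$ over a range of scales, (18) integrates to

$$
1.63-R_2\ge(1.63-R_1)\,e^{-3.2\,t}.
\tag{20}
$$

Between $10$ and $35\,\mathrm{GeV}^2$ one has $e^{3.2t}\le1.084$. Starting from $R_1=0.98$, the leading-twist form factor can reach at most $R_2\simeq1.03$, whereas the BaBar parameterization gives $1.34$.

Conversely, suppose the net power correction at $35\,\mathrm{GeV}^2$ is not positive. The leading-twist term must then be at least $1.34$ there, and by (20) at least about $1.32$ at $10\,\mathrm{GeV}^2$. Power corrections have to remove at least a quarter of it at the lower virtuality, whatever the shape of $\Phi\ge0$.

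This also restricts the intrinsic transverse momentum. Consider LO $\mathbf k_\perp$-factorization with $\mu=Q$ and without the Sudakov factor,

$$
R_\perp=\frac13\int_0^1dx\,\Phi(x,Q)\int d^2\mathbf k_\perp\,\Sigma(x,\mathbf k_\perp)\,\frac{Q^2}{xQ^2+\mathbf k_\perp^2}.
$$

Let $\Sigma$ be any normalized non-negative profile with $\langle\mathbf k_\perp^2\rangle\le x\bar xM^2$ at each $x$. The Gaussian of [4] has $M=1/\sigma_\pi$. The propagator is decreasing and convex in $\mathbf k_\perp^2$, so

$$
\frac{R}{1+M^2/Q^2}\le R_\perp\le R .
\tag{21}
$$

The value $R_\perp(35\,\mathrm{GeV}^2)=1.34$ lies above the LO threshold $1.18$. Hence (11) forces $R(10\,\mathrm{GeV}^2)>R_\perp(35\,\mathrm{GeV}^2)$, and (21) gives $1+M^2/(10\,\mathrm{GeV}^2)>3.5^{\beta}$. For $\beta=0.25$ this means

$$
M^2>3.6\,\mathrm{GeV}^2,\qquad\sigma_\pi<0.53\,\mathrm{GeV}^{-1}.
\tag{22}
$$

The fit in [4], which includes the Sudakov factor, gave $\sigma_\pi=0.40\pm0.06\,\mathrm{GeV}^{-1}$ instead of the customary $0.861\,\mathrm{GeV}^{-1}$. Eq. (22) shows that, without the Sudakov factor, a small transverse size cannot be avoided by any choice of a non-negative distribution amplitude.

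Radiative corrections to the bounds are sizable. Interpolation in Table 1 shows that the threshold above which $R$ must fall moves from $1.18$ at LO to about $1.47$ at NLO for $\alpha_s=0.25$. At present virtualities the bound on the slope is therefore more restrictive than the threshold. According to Table I of [9], the three-loop term adds about $0.03$ to $\dot R$ for the asymptotic distribution amplitude. This is comparable to the NLO bound, though far below the excess of $0.2$ in Table 2. Result 3 identifies the extremal amplitudes at that order for small coupling. The three-loop bound has not been evaluated here, nor has its range of validity in $\alpha_s$.

## 5 Summary

The observation of [4] that collinear factorization fails to give the BaBar rise has been turned into optimal inequalities for all non-negative distribution amplitudes. At LO they give the exact range of the form factor at any higher virtuality, with or without a prescribed $a_2$. They rest on the representation of the evolution as an average of diffusions, which fixes the sign of every $\xi^2$-derivative of the evolved flat amplitude. At NLO a positive spectral density shows that the two-point amplitudes have the largest slope for $\alpha_s\le0.35$. They remain extremal at every fixed order for small coupling.

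The BaBar parameterization thus requires a sign-changing distribution amplitude, large power corrections, or higher-order terms several times larger than the known ones. The inequalities relate the form factor to its own slope and can be tested directly at Belle II. They apply to the pion and the flavor octet. The singlet form factor, where gluons mix in, and the $\eta_c\gamma$ form factor are not covered.

## References

[1] B. Aubert et al. (BaBar), Phys. Rev. D 80, 052002 (2009).

[2] S. Uehara et al. (Belle), Phys. Rev. D 86, 092007 (2012).

[3] G. P. Lepage and S. J. Brodsky, Phys. Rev. D 22, 2157 (1980); A. V. Efremov and A. V. Radyushkin, Phys. Lett. B 94, 245 (1980).

[4] P. Kroll, arXiv:1109.5561 and arXiv:1012.3542.

[5] S. V. Mikhailov and N. G. Stefanis, arXiv:0905.4004; N. G. Stefanis, Phys. Rev. D 102, 034022 (2020).

[6] K. Raya et al., arXiv:1510.02799.

[7] V. M. Braun, A. N. Manashov, S. Moch and J. Schoenleber, Phys. Rev. D 104, 094007 (2021), arXiv:2106.01437.

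[8] J. Gao, T. Huber, Y. Ji and Y.-M. Wang, Phys. Rev. Lett. 128, 062003 (2022), arXiv:2106.01390.

[9] F. Feng, Y. Jia, Y. Liu, G. Tang, Y. Wu and Y. Zhang, arXiv:2612.39617.

[10] *Next-to-Next-to-Next-to-Leading-Order QCD Prediction for the Photon-Pion Transition Form Factor*, arXiv:2612.48692.

[11] E. Ruiz Arriola and W. Broniowski, arXiv:1004.0837.

[12] A. V. Radyushkin and A. Tandogan, arXiv:1402.0455.

[13] V. M. Braun, G. P. Korchemsky and D. Müller, Prog. Part. Nucl. Phys. 51, 311 (2003).

[14] R. L. Schilling, R. Song and Z. Vondraček, *Bernstein Functions*, 2nd ed. (de Gruyter, 2012), Chs. 3 and 5.

[15] S. Karlin and W. J. Studden, *Tchebycheff Systems* (Interscience, 1966).

[16] A. Cafarella, C. Corianò and M. Guzzi, arXiv:hep-ph/0303050.

[17] P. Borwein and T. Erdélyi, *Polynomials and Polynomial Inequalities* (Springer, 1995), Ch. 4.

[18] F. del Aguila and M. K. Chase, Nucl. Phys. B 193, 517 (1981); E. Braaten, Phys. Rev. D 28, 524 (1983).

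[19] J. Schoenleber, arXiv:2209.09015.
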